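\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left\{#1\right\}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\convdist}{\stackrel{\mathrm{d}}{\rightarrow}}

\begin{document}

\title{Block sizes in random maps without large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Addario-Berry's joint limit theorem for the sizes of
the largest $2$-connected blocks of a uniformly random planar map, with the
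normalizations corrected. The block sizes are compared with an unconditioned
iid sample through an explicit likelihood ratio, which tends to one by the law
of large numbers. The proof needs no random trees, large deviation bounds,
local limit theorems or singularity analysis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A uniformly random planar map with $n$ edges typically has one block with about
$n/3$ edges, while the next largest blocks have size of order $n^{2/3}$. The
study of this phenomenon goes back to \citet{brw} and \citet{gw}, and
\citet{bfss} found the law of the fluctuations of the largest block by saddle
point methods. \citet{ab} then gave a probabilistic argument which yields the
joint limit of the $k$ largest block sizes, for any fixed $k$.

That argument encodes the map by a conditioned Galton-Watson tree, passes from
the tree to a random walk conditioned on an unlikely endpoint, and shows that
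the walk reaches this endpoint by making one big jump. Most of the work is in
the last step, which follows \citet[Theorem 19.34]{janson}: all other ways of
reaching the endpoint are ruled out, using a case analysis, a truncation and an
exponential moment bound. The extensions by \citet{fs} and \citet{ksw} rest on
the same condensation theorem. An alternative route through Gibbs partitions,
due to \citet{stufler}, relies on local estimates for randomly stopped sums.

In this note we show that, for uniform maps, nothing has to be ruled out. We
compute the exact probability of every list of block sizes with a unique largest
entry. Since the total number of maps is known, the law of large numbers shows
that the lists one expects to see already have total probability $1-o(1)$. The
only facts about maps that we use are the block decomposition and the two
counting formulas of \citet{tutte}, all of which are also the starting point of
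\citet{ab}. The device of deducing total variation convergence from a one-sided
bound is taken from \citet{al}. They combine it with a local large deviation
theorem, and our contribution is to observe that Tutte's formulas make such a
theorem unnecessary.

Section~\ref{sec:count} counts maps according to their block sizes.
Section~\ref{sec:random} turns the count into a comparison with independent
random variables, then states and proves the limit theorem. Our statement
differs from the printed one in two scale constants and an exponent; the remarks
at the end explain these corrections and say more about related work.

\subsection{Terminology for maps and blocks}
A {\em map} is a finite connected graph, with loops and multiple edges allowed,
embedded in the sphere and equipped with a distinguished oriented edge, the
{\em root}. Maps related by an orientation-preserving homeomorphism are
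identified. We also admit the {\em trivial} map, which is a single vertex. Size
always means number of edges. A nontrivial map of size $k$ has $2k$
{\em corners}, the sectors between consecutive edge-ends at its vertices.

A map is {\em $2$-connected} if its edges cannot be split into two nonempty
classes that meet at exactly one vertex. The {\em blocks} of a map are its
maximal $2$-connected submaps with at least one edge; they partition the edge
set. The {\em profile} of a map of size $n$ is the list of its block sizes in
decreasing order, padded with zeros to have length $2n+1$. It belongs to
\[
\mathcal P_n=\Big\{\ell\in\mathbb Z^{2n+1}:
\ell_1\ge\dots\ge\ell_{2n+1}\ge0,\ \sum_j\ell_j=n\Big\}.
\]
For a finite sequence $\ell$, we write $r(\ell)$ for the number of distinct
sequences obtained by permuting its entries.

\section{Maps with prescribed block sizes}\label{sec:count}

Let $M_n$ be the number of maps of size $n$, and $C_k$ the number of
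$2$-connected maps of size $k$, with $M_0=C_0=1$. \citet{tutte} proved that for
$n,k\ge1$,
\begin{equation}\label{eq:tutte}
M_n=\frac{2\cdot3^n\,(2n)!}{n!\,(n+2)!},\qquad
C_k=\frac{2\,(3k-3)!}{k!\,(2k-1)!}.
\end{equation}
His block decomposition \citep[Section 6]{tutte} states that every nontrivial
map arises in exactly one way by taking a $2$-connected map of some size
$k\ge1$, which is the block containing the root, and gluing an arbitrary,
possibly trivial, map into each of its $2k$ corners. The remaining blocks are
precisely the blocks of these $2k$ maps.

Let $u_1,u_2,\ldots$ be indeterminates, and set $u_0=1$. Give a map of size $n$
and profile $\ell$ the weight $z^n\prod_ju_{\ell_j}$, let $M_u(z)$ be the sum of
the weights of all maps, and let $C_u(x)=\sum_{k\ge0}C_ku_kx^k$. The
decomposition says that
\begin{equation}\label{eq:comp}
M_u(z)=C_u\big(zM_u(z)^2\big).
\end{equation}
Hence $h(y)=yM_u(y^2)$ satisfies $h=yC_u(h^2)$. By Lagrange inversion
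\citep[Theorem 5.4.2]{stanley}, if formal power series satisfy $h=y\phi(h)$ and
$\phi(0)=1$, then $[y^m]h=\frac1m[t^{m-1}]\phi(t)^m$. Taking $m=2n+1$ gives
\[
[z^n]M_u(z)=\frac1{2n+1}\,[x^n]\,C_u(x)^{2n+1}.
\]
Comparing coefficients of $\prod_ju_{\ell_j}$, we find that for all
$\ell\in\mathcal P_n$,
\begin{equation}\label{eq:count}
\#\{\text{maps with profile }\ell\}
=\frac{r(\ell)}{2n+1}\prod_{j=1}^{2n+1}C_{\ell_j}.
\end{equation}

We also need two numerical values. Write $M(z)$ and $C(x)$ for the above series
with every $u_k$ equal to $1$. By (\ref{eq:tutte}) and the binomial theorem,
\[
M(z)=\frac{(1-12z)^{3/2}-1+18z}{54z^2},
\]
so $M(1/12)=4/3$ and $M'(1/12)=16$. Thus at $z=1/12$ the series $zM(z)^2$ has
value $4/27$ and derivative $16/3$. All coefficients are non-negative, so we may
evaluate (\ref{eq:comp}) and its derivative at this point, and obtain
\begin{equation}\label{eq:values}
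C(4/27)=4/3,\qquad C'(4/27)=3.
\end{equation}

\section{The blocks of a random map}\label{sec:random}

Let $L_n=(L_{n,1},\ldots,L_{n,2n+1})$ be the profile of a uniformly random map
of size $n\ge1$, so that $L_{n,k}$ is the size of its $k$th largest block. Define
\[
p_k=\frac34\Big(\frac4{27}\Big)^kC_k,\qquad
q_n=\frac34\Big(\frac1{12}\Big)^nM_n .
\]
By (\ref{eq:values}), $(p_k,k\ge0)$ is a probability distribution with mean
$1/3$. Put $c=1/(6\sqrt{3\pi})$. Stirling's formula applied to (\ref{eq:tutte})
gives
\begin{equation}\label{eq:stirling}
p_k\sim c\,k^{-5/2},\qquad
q_n\sim\frac{3}{2\sqrt\pi}\,n^{-5/2}=c\,(n/3)^{-5/2}.
\end{equation}
In particular, $p_k/q_n\to1$ whenever $n\to\infty$ and $k/n\to1/3$.

Let $(X_m,m\ge1)$ be iid with $\p{X_1=k}=p_k$. Sort $X_1,\ldots,X_{2n}$ as
$Y_{n,1}\ge\dots\ge Y_{n,2n}$, and set
\[
R_n=n-(X_1+\dots+X_{2n}),\qquad
\Lambda_n=(R_n,Y_{n,1},\ldots,Y_{n,2n}).
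\]
No conditioning is involved here, and $R_n$ may be negative.

\begin{proposition}\label{prop:ratio}
If $\ell\in\mathcal P_n$ and $\ell_1>\ell_2$, then
\[
\p{L_n=\ell}=\frac{p_{\ell_1}}{q_n}\,\p{\Lambda_n=\ell}.
\]
\end{proposition}

\begin{proof}
Let $\ell'=(\ell_2,\ldots,\ell_{2n+1})$. The value $\ell_1$ occurs only once in
$\ell$, so $r(\ell)=(2n+1)r(\ell')$. By (\ref{eq:count}) and the identity
$(3/4)^{2n+1}(4/27)^n=(3/4)12^{-n}$,
\[
\p{L_n=\ell}=\frac{r(\ell')}{M_n}\prod_{j=1}^{2n+1}C_{\ell_j}
=\frac{p_{\ell_1}}{q_n}\cdot r(\ell')\prod_{j=2}^{2n+1}p_{\ell_j}.
\]
The factor multiplying $p_{\ell_1}/q_n$ is the probability that
$(Y_{n,1},\ldots,Y_{n,2n})=\ell'$, and on that event $R_n=\ell_1$.
\end{proof}

\begin{corollary}\label{cor:tv}
The total variation distance $\dtv(L_n,\Lambda_n)$ tends to $0$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $W_n=p_{R_n}/q_n$ if $R_n>Y_{n,1}$, and let $W_n=0$ otherwise. By
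Proposition~\ref{prop:ratio},
\[
\dtv(L_n,\Lambda_n)
=\sum_{\ell\in\mathbb Z^{2n+1}}\big(\p{\Lambda_n=\ell}-\p{L_n=\ell}\big)^+
\le\E{(1-W_n)^+}.
\]
By the strong law of large numbers, almost surely $R_n/n\to1/3$ and $X_m/m\to0$,
and the latter implies $Y_{n,1}/n\to0$. So $W_n\to1$ almost surely by
(\ref{eq:stirling}), and the expectation tends to $0$ by bounded convergence.
\end{proof}

We next describe the limit. Let $G_1<G_2<\cdots$ be the points of a Poisson
process of rate one on $(0,\infty)$, and put $\xi_j=(3G_j/2)^{-2/3}$. Then
$\xi_1>\xi_2>\cdots$ are the points of a Poisson process with intensity
$x^{-5/2}\dx$. Let $A$ be their compensated sum,
\[
A=\lim_{\eps\downarrow0}A_\eps,\qquad
A_\eps=\sum_{j:\,\xi_j>\eps}\xi_j-\int_\eps^\infty x^{-3/2}\dx.
\]
The limit exists in probability because, for $\eps<\delta$, the difference
$A_\eps-A_\delta$ is centered with variance $\int_\eps^\delta x^{-1/2}\dx$.
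Campbell's formula \citep[Section 3.2]{kingman} reads
$\mathbf E\exp(\sum_j\psi(\xi_j))=\exp(\int(e^{\psi(x)}-1)x^{-5/2}\dx)$, for
measurable $\psi$ that vanishes near $0$ and has $\operatorname{Re}\psi\le0$.
Apply it to $A_\eps$ and let $\eps\downarrow0$. For real $\theta$ and any real
step function $f$ vanishing near $0$, this gives
\begin{equation}\label{eq:campbell}
\E{e^{\ii\theta A+\ii\sum_jf(\xi_j)}}
=\exp\Big(\int_0^\infty g(x)x^{-5/2}\dx\Big),
\end{equation}
where $g(x)=e^{\ii\theta x+\ii f(x)}-1-\ii\theta x$. In the same way, for $t\ge0$,
\[
\E{e^{-tA}}=\exp\Big(\int_0^\infty(e^{-tx}-1+tx)x^{-5/2}\dx\Big)
=e^{\Gamma(-3/2)t^{3/2}};
\]
here Campbell's formula at $2t$ bounds $e^{-tA_\eps}$ in $L^2$, which justifies
the limit. Thus $A$ has the $3/2$-stable, or map-Airy, law in the normalization
of \citet{ab}. In particular it has a continuous density.

\begin{theorem}\label{main}
Let $a_n=n^{2/3}/(3\pi^{1/3})$. For any fixed $k\ge2$, as $n\to\infty$,
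\[
\frac{n/3-L_{n,1}}{a_n}\convdist A
\quad\text{and}\quad
\left(\frac{L_{n,j}}{(2/3)^{2/3}a_n},\,2\le j\le k\right)
\convdist\left(G_{j-1}^{-2/3},\,2\le j\le k\right),
\]
and the two convergences hold jointly.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:tv} we may replace $L_n$ by $\Lambda_n$. Writing
$Z_n=(n/3-R_n)/a_n=\sum_{m\le2n}(X_m-1/3)/a_n$, we must then show that
\begin{equation}\label{eq:iid}
(Z_n,Y_{n,1}/a_n,\ldots,Y_{n,k-1}/a_n)\convdist(A,\xi_1,\ldots,\xi_{k-1}).
\end{equation}
This is a classical type of statement about iid samples \citep[see][]{lwz}. We
prove it by computing one characteristic function.

Fix $x_1,\ldots,x_{k-1}>0$ and real $\theta,\theta_1,\ldots,\theta_{k-1}$. Let
$f=\sum_{j<k}\theta_j\mathbf 1_{(x_j,\infty)}$, and let $g$ be as in
(\ref{eq:campbell}). Then $g$ has finitely many discontinuities, and
$|g(x)|=O(\min(x,x^2))$ on $[0,\infty)$. Our choice of $a_n$ means that
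$2n=a_n^{3/2}/c$, so
\[
2n\,\E{g(X_1/a_n)}
=\int_0^\infty g\Big(\frac{\lceil a_nx\rceil}{a_n}\Big)
\frac{a_n^{5/2}\,p_{\lceil a_nx\rceil}}{c}\dx
\longrightarrow\int_0^\infty g(x)x^{-5/2}\dx=:I .
\]
Indeed, by (\ref{eq:stirling}) the integrand converges almost everywhere and,
as $\lceil a_nx\rceil/a_n\ge x$, it is dominated by a constant multiple of the
integrable function $\min(x^{-3/2},x^{-1/2})$. Since $\E{X_1}=1/3$ and
$a_n^{-2}=o(1/n)$, it follows that
\[
\E{e^{\ii\theta X_1/a_n+\ii f(X_1/a_n)}}
=1+\frac{\ii\theta}{3a_n}+\frac{I+o(1)}{2n}
=\exp\Big(\frac{\ii\theta}{3a_n}+\frac{I+o(1)}{2n}\Big).
\]
Let $N_n(x)=\#\{m\le2n:X_m>a_nx\}$ and $N(x)=\#\{j:\xi_j>x\}$. Raising the last
display to the power $2n$ and using (\ref{eq:campbell}), we obtain
\[
\E{e^{\ii\theta Z_n+\ii\sum_{j<k}\theta_jN_n(x_j)}}\longrightarrow e^I
=\E{e^{\ii\theta A+\ii\sum_{j<k}\theta_jN(x_j)}}.
\]
By L\'evy's continuity theorem, $(Z_n,N_n(x_1),\ldots,N_n(x_{k-1}))$ converges
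in distribution to $(A,N(x_1),\ldots,N(x_{k-1}))$. Now $Y_{n,j}/a_n\le x_j$ if
and only if $N_n(x_j)<j$, and $\xi_j\le x_j$ if and only if $N(x_j)<j$. The
counts are integers and $A$ has no atoms, so the joint distribution functions in
(\ref{eq:iid}) converge, which proves the theorem.
\end{proof}

\noindent{\bf Remarks}
\begin{enumerate}
\item Theorem~\ref{main} is Theorem 3.3 of \citet{ab} with its normalizations
corrected. In the version dated December 13, 2018, the first scale is
$2^{7/6}(27\pi)^{-1/2}n^{2/3}$, the second scale is twice ours, and the exponent
of $G_{j-1}$ is $-3/2$. By uniqueness of limits, the statement cannot hold with
those values. The discrepancies are slips of calculation. The exponent appears
as $-2/3$ in the proof given there. The tail constant used there is $2^{5/2}c$,
which is the coefficient of $(2k)^{-5/2}$ in $p_k$ rather than that of
$k^{-5/2}$, and it enters the stable normalization without its power $2/3$.
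The description of the joint limit by a stable variable and its ranked jumps is
not new; see \citet{fs}.

\item Summing (\ref{eq:count}) over $\ell$ shows that
$\p{X_1+\dots+X_{2n+1}=n}=(2n+1)q_n$. The asymptotics of this probability are
the input to Theorem 1 of \citet{al}. For general step distributions they
require a large deviation theorem, such as those of \citet{dds}, and in
\citet{ab} the corresponding work is done in Lemma 3.5. For maps they reduce to
Stirling's formula, which is why Corollary~\ref{cor:tv} has so short a proof.

\item A ratio of counting coefficients also serves as a likelihood ratio in the
recent work of \citet{fp} on random generation. They substitute independent
pieces into a core, and for maps they obtain a law at total variation distance
of order $n^{-1/3}$ from the uniform one.

\item The same computation recovers the local limit theorem of \citet{bfss} for
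$L_{n,1}$ in the central range, without their error bound; see \citet{stufler}
for another probabilistic approach to such results. If $\ell_1=\ell_2$ then
$r(\ell)\le(2n+1)r(\ell')$, so Proposition~\ref{prop:ratio} holds with ``$\le$''
in place of equality. Summing over $\ell\in\mathcal P_n$ with $\ell_1=m$ gives
\begin{align*}
0&\le\p{R_n=m}-\frac{q_n}{p_m}\,\p{L_{n,1}=m}\\
&\le\p{R_n=m,\ Y_{n,1}\ge m}\le2n\max_{j\ge m}p_j .
\end{align*}
For the last step, take a union bound over the index of a summand that is at
least $m$, and condition on the other summands. When $m=n/3+O(n^{2/3})$, the
right side is $O(n^{-3/2})$ and $q_n/p_m\to1$. Let $\varphi$ be the density of
$A$. Since $Z_n\convdist A$ and $X_1$ has span one, Gnedenko's local limit
theorem \citep[\S50]{gk} gives $a_n\p{R_n=m}=\varphi((n/3-m)/a_n)+o(1)$,
uniformly in $m$. In the stated range the same estimate therefore holds for
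$a_n\p{L_{n,1}=m}$.
\end{enumerate}

The argument does require that the asymptotic number of objects be known in
advance, including the constant factor. It is therefore suited to families that
have already been enumerated, and it does not replace the general condensation
theorems of \citet{al} and \citet{janson}, which can be used to carry out the
enumeration as well.

\end{document}
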